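# Functions continuous on lines: Choquet spaces, thin sets of directions, and exact Baire classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function with the Baire property that is continuous on every line is known to be of Baire class 1 if its domain is a Baire cosmic vector space or a Banach space. We extend this to all Choquet topological vector spaces, and we need only the lines whose direction vectors lie in a piece of hypersurface, together with one further direction. In $\mathbb R^m$ we determine the exact Baire class for every spanning set of directions that is a countable union of semialgebraic sets. Finally, we show in ZFC that the theorem fails for general Baire normed spaces.

## 1. Known and new results

All topological vector spaces are real and Hausdorff, and $\mathbb N=\{1,2,\dots\}$. For $C\subset X$, a function $f$ on $X$ is *$C$-continuous* if $t\mapsto f(x+tv)$ is continuous for all $x\in X$ and $v\in C$. It is *linearly continuous* if it is $X$-continuous. Functions of *class $0$* are the continuous ones. Functions of *class $k+1$* are pointwise limits of sequences of functions of class $k$.

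As in [BM], a map is *BP-measurable* if preimages of functionally open sets have the Baire property. It is *$F_\sigma$-measurable* if these preimages are $F_\sigma$.

To my knowledge, the best previous results are the following (see also the introduction of [Z2]).

- **Lebesgue [L].** Separately continuous functions on $\mathbb R^m$ are of class $m-1$, and this is optimal.
- **Banakh and Maslyuchenko [BM, Theorems 1.1 and 1.2].** Linearly continuous functions on $\mathbb R^m$ are of class 1. Every BP-measurable linearly continuous map from a Baire cosmic vector space to a Tychonoff space is $F_\sigma$-measurable. As recalled there, Baire cosmic vector spaces are separable and metrizable.
- **Zajíček [Z1].** Independently, linearly continuous real functions on $\mathbb R^m$ are of class 1, and so are the BP-measurable ones on any Banach space.

### More spaces and fewer lines

In the Choquet game, players I and II alternately choose nonempty open sets $U_1\supset V_1\supset U_2\supset\cdots$. A space is *Choquet* if II has a strategy ensuring $\bigcap U_n\ne\emptyset$. Completely metrizable spaces and arbitrary products of them are Choquet, and Choquet spaces are Baire [K, §8].

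Call a nonempty set $P\subset X$ *transversal to $e\in X$* if $U+\mathbb Re$ has nonempty interior in $X$ for every nonempty relatively open $U\subset P$. One example is $P=X$. Another is the graph $\{u+\varphi(u)e:u\in W\}$ of a continuous function, where $W$ is a nonempty open subset of a closed linear hyperplane not containing $e$.

**Theorem A.** *Let $X$ be a Baire topological vector space and let $P\subset X$ be transversal to $e$. Assume that either*

*(a) $P$ is Choquet, or*

*(b) $P$ is Baire and $X$ is separable and metrizable.*

*Then every BP-measurable $(P\cup\{e\})$-continuous map $f$ from $X$ to a topological space $Y$ is $F_\sigma$-measurable. If $Y$ is separable, metrizable, connected and locally path-connected (for example, $Y=\mathbb R$), then $f$ is of class 1.*

For $P=X$, case (b) is the theorem of [BM]. Case (a) contains Zajíček's theorem and requires no metrizability, separability or local convexity. It applies, for example, to every product of complete metric linear spaces.

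### The exact class in finite dimensions

Let $m\ge2$. A *tame cone* is a set $C\subset\mathbb R^m$ that is closed under multiplication by real numbers and is a countable union of semialgebraic sets. We assume that $C$ spans $\mathbb R^m$, since otherwise there are nonmeasurable $C$-continuous functions. Put $C_0=\{0\}$, $C_{k+1}=C_k+C$, and
$$\kappa(C)=\min\{k\ge1:\ \dim C_k\ge m-1\}.$$
Here $\dim$ is Hausdorff dimension, which equals the largest dimension of the semialgebraic pieces. Fix real numbers $\lambda_1,\dots,\lambda_m$ linearly independent over $\mathbb Q$, and let
$$\gamma(s)=(\exp(\lambda_1s),\dots,\exp(\lambda_ms)),\qquad s\in I=[0,1].$$

**Theorem B.** *Let $C$ be a spanning tame cone in $\mathbb R^m$, and let $\kappa=\kappa(C)$.*

1. *Every $C$-continuous $f:\mathbb R^m\to\mathbb R$ is of class $\kappa$.*
2. *For every $g:I\to\mathbb R$ of class $\kappa$ there is a $C$-continuous $f:\mathbb R^m\to\mathbb R$ with $f\circ\gamma=g$.*

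*Hence $\kappa$ is optimal. In particular, all $C$-continuous real functions are of class 1 if and only if $\dim C\ge m-1$.*

Optimality follows from (2) because the Baire hierarchy on $I$ is strict. The previously known finite-dimensional theorems are the first two rows of this table.

| Cone $C$ | Exact class |
|---|---|
| the coordinate axes | $m-1$ |
| $\mathbb R^m$ | $1$ |
| all lines through $0$ with rational direction | $m-1$ |
| the light cone $x_m^2=x_1^2+\dots+x_{m-1}^2$ | $1$ |
| $\{t(1,s,\dots,s^{m-1}):s,t\in\mathbb R\}$, where $\dim C_k=\min(2k,m)$ | $\lfloor m/2\rfloor$ |
| $E_1\cup\dots\cup E_q$, where $\mathbb R^m=\bigoplus E_i$ and all $\dim E_i\ge2$ | $q$ |

### Being Baire is not enough

**Theorem C.** *There are a Baire normed space $X$ and a BP-measurable linearly continuous function $f:X\to[0,1]$ that is not $F_\sigma$-measurable.*

Thus "Choquet" cannot be weakened to "Baire" in Theorem A(a), and "cosmic" cannot be replaced by "normed" in [BM]. The proof uses no axioms beyond ZFC.

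The three proofs are independent of each other, and their notation is local.

## 2. Proof of Theorem A

We first treat real-valued $f$. Composing with a homeomorphism $\mathbb R\to(0,1)$ does not change Baire classes, so assume $0<f<1$.

**Lemma 2.1.** *There is a dense set $\Omega=\Omega+\mathbb Re$ of continuity points of $f$ such that, for every $x\in X$,*
$$P_x=\{v\in P:\ x+v/n\in\Omega\text{ for all }n\in\mathbb N\}$$
*is a dense $G_\delta$ subset of $P$.*

*Proof.* Put $F(x)(t)=f(x+te)$. Then $F$ maps $X$ into the Polish space of continuous functions on $\mathbb R$ with the topology of locally uniform convergence. The Borel sets of that space are generated by the evaluations, so $F$ is BP-measurable. Hence there are dense open sets $G_j\subset X$ such that the restriction of $F$ to $G=\bigcap G_j$ is continuous [K, 8.38]. Let
$$\Omega=\bigcap_{j,J}(G_j-Je),$$
where $J$ runs over the nonempty open intervals with rational endpoints. This is a dense $G_\delta$ set. By Baire's theorem on $\mathbb R$, we have $x\in\Omega$ if and only if $\{s:x+se\in G\}$ is dense. So $\Omega+\mathbb Re=\Omega$.

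For nonempty open $U\subset P$, the set $x+U/n+\mathbb Re$ has interior and therefore meets $\Omega$. Hence $x+U/n$ meets $\Omega$. So $\{v\in P:x+v/n\in\Omega\}$ is a dense $G_\delta$ in $P$. As $P$ is Baire, $P_x$ is a dense $G_\delta$ too.

Let $x_0\in\Omega$ and $\varepsilon>0$. Choose $s_0$ with $x_0+s_0e\in G$. The map $(y,s)\mapsto F(y)(-s)=f(y-se)$ is continuous on $G\times\mathbb R$. So there are open sets $O\ni x_0$ and $J\ni s_0$ such that $|f(x)-f(x_0)|\le\varepsilon$ whenever $x\in O$ and $x+Je$ meets $G$. This covers every $x\in O\cap\Omega$. For arbitrary $x\in O$, take $v\in P_x$. Then $f(x)=\lim f(x+v/n)$ gives the same inequality. ∎

### Case (b)

We adapt the category argument of [BM]. Let $U$ belong to a countable base of nonempty open subsets of $P$, let $N\in\mathbb N$, and let $J$ be a closed rational interval. Put
$$A(U,N,J)=\{x:\ f(x+v/n)\in J\text{ whenever }v\in U,\ n\ge N,\ x+v/n\in\Omega\}.$$
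Taking $v\in U\cap P_x$ shows that $f(x)\in J$ for every $x$ in this set.

The set is closed. Indeed, suppose $v$ and $n$ witness that $x$ is outside it. By continuity at $x+v/n$, there are neighbourhoods $O$ of $x$ and $U'\subset U$ of $v$ with $f(O+U'/n)\cap J=\emptyset$. For $x'\in O$, any point of $U'\cap P_{x'}$ witnesses that $x'$ is outside it too.

Now suppose $f(x)\in\operatorname{int}J$. The Baire space $P_x$ is covered by the relatively closed sets
$$\{v\in P_x:f(x+v/n)\in J\text{ for all }n\ge N\},\qquad N\in\mathbb N.$$
One of them contains $U\cap P_x$ for some basic $U$. Density of $P_x$ and continuity at the points of $\Omega$ give $x\in A(U,N,J)$.

Thus the preimage of an open set $W$ is the union of the closed sets $A(U,N,J)$ with $J\subset W$. So $f$ is $F_\sigma$-measurable, and hence of class 1 [K, 24.10].

### Case (a)

A *partition of unity* will mean a family of nonnegative continuous functions $\phi_i$ with pointwise sum 1. If $c_i\in[0,1]$, then $\sum c_i\phi_i$ is continuous, because it and $\sum(1-c_i)\phi_i$ are lower semicontinuous and add up to 1. The use of partitions of unity for Baire classification follows Rudin [R].

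We need two standard facts. Given countably many neighbourhoods of $0$ in $X$, there is a continuous translation-invariant pseudometric for which they are all neighbourhoods of $0$. Also, every open cover of a pseudometric space has a subordinate partition of unity.

**Lemma 2.2.** *Let $U\subset P$ be nonempty and relatively open, and let $n\in\mathbb N$. There are a partition of unity $(\phi_i)$ on $X$, nonempty relatively open sets $U_i\subset U$, and numbers $c_i\in[0,1]$ such that*
$$|f(x+v/n)-c_i|<1/n\quad\text{whenever }\phi_i(x)>0\text{ and }v\in U_i.$$

*Proof.* Choose $a\in X$ and a continuous invariant pseudometric with an open ball $B$ about $0$ such that $a+B\subset U/n+\mathbb Re$. Note that $B=-B$. The balls $w-a+B$, for $w\in\Omega$, cover $X$. Let $(\psi_w)$ be a subordinate partition of unity.

Fix $w$ and put $W=\{\psi_w>0\}$. For $x\in W$ we have $w-x\in a+B$. So there is $v_x\in U$ with $x+v_x/n\in w+\mathbb Re$.

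The set $w+\mathbb Re\subset\Omega$ is Lindelöf. Cover it by countably many sets $y_j+V_j$, where $V_j$ is an open neighbourhood of $0$ and $|f-f(y_j)|<1/n$ on $y_j+V_j+V_j+V_j$. Take a continuous invariant pseudometric $d_w$ for which all the $V_j$ are neighbourhoods of $0$.

For $x\in W$, choose $j$ with $x+v_x/n\in y_j+V_j$, and a $d_w$-open ball $O_x\subset x+V_j$ about $x$. Set
$$U_{w,x}=U\cap(v_x+nV_j),\qquad c_{w,x}=f(y_j).$$
Then $|f-c_{w,x}|<1/n$ on $O_x+U_{w,x}/n$.

Let $(\chi_{w,x})_{x\in W}$ be a partition of unity on $(W,d_w)$ subordinate to $(O_x\cap W)$. The products $\psi_w\chi_{w,x}$, extended by zero, are continuous on $X$. Indexed by all pairs $(w,x)$, they form the required partition. ∎

Fix a winning strategy for II in the Choquet game on $P$. We build a tree, starting with $\phi_\emptyset=1$ and $V_\emptyset=P$. At a node $s$ of length $n-1$, apply Lemma 2.2 to $V_s$ and $n$. For each resulting index $i$, create a successor $si$ with
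$$\phi_{si}=\phi_s\phi_i,\qquad U_{si}=U_i,\qquad c_{si}=c_i.$$
Let $V_{si}$ be II's answer when I has played the sets $U_t$ along the path to $si$. The functions
$$f_n=\sum_{|s|=n}c_s\phi_s$$
are continuous.

Fix $x\in X$. The nodes with $\phi_s(x)>0$ form a countable tree. Since $\phi_s(x)=\sum_i\phi_{si}(x)$, there is a probability measure $\mu$ on its infinite branches such that the branches through $s$ have measure $\phi_s(x)$.

For each such branch $b$, the strategy provides $v\in\bigcap_nU_{b|n}$. Then $|c_{b|n}-f(x+v/n)|<1/n$. Since $v\in P$, it follows that $c_{b|n}\to f(x)$. By bounded convergence,
$$f_n(x)=\int c_{b|n}\,d\mu(b)\longrightarrow f(x).$$
So $f$ is of class 1.

### General targets

For every continuous $\varphi:Y\to\mathbb R$, we have shown that $\varphi\circ f$ is of class 1. Hence $f$ is $F_\sigma$-measurable.

Suppose $Y$ has the additional properties, and embed it in $\mathbb R^{\mathbb N}$. Choose a sequence of continuous approximants for each coordinate of $f$, and let $\Phi:X\to\mathbb R^{\mathbb N\times\mathbb N}$ list them all. Then $f=f'\circ\Phi$, where $f':\Phi(X)\to Y$ has coordinates of class 1 and so is $F_\sigma$-measurable. By Fosgerau's theorem [F, Theorem 1], every $F_\sigma$-measurable map from a metrizable space to such a $Y$ is of class 1. Hence $f'$ and $f$ are of class 1. ∎

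## 3. Proof of Theorem B

We use standard facts about semialgebraic sets and their dimension [BCR, Chapter 2].

### The upper bound

We refine the averaging argument of [BM] by using singular measures. Assume $0<f<1$. Since $C$ contains a basis, $f$ is Borel by Lebesgue's theorem.

The cone $C$ is a countable union of images of open cubes under analytic semialgebraic maps. Since $\dim C_\kappa\ge m-1$, there are such maps $\sigma_1,\dots,\sigma_\kappa$ for which $\sum_i\sigma_i(u_i)$ has rank at least $m-1$ at some point. As $C$ spans, some nonzero $e\in C$ spans $\mathbb R^m$ together with the range of that differential. Choose linear coordinates in which $e$ is the last basis vector, and let $\pi$ delete the last coordinate.

For $t\in(0,\infty)^\kappa$ put $\Sigma_t(u)=\sum_it_i\sigma_i(u_i)$. The range of $d\Sigma_t(u)$ does not depend on $t$. By analyticity, $\pi\circ\Sigma_t$ is therefore a submersion almost everywhere. Fix a nondegenerate compact cube in the parameter domain, and let $\mu_t$ be the image under $\Sigma_t$ of its normalized Lebesgue measure. Then $\pi_*\mu_t$ has a density $\rho\in L^1(\mathbb R^{m-1})$.

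We claim that
$$F_t(x)=\int f(x+y)\,d\mu_t(y)$$
is continuous. Put $f^\delta(x)=\delta^{-1}\int_0^\delta f(x+se)\,ds$, and define $F_t^\delta$ using $f^\delta$ in place of $f$. By Fubini's theorem, the convolution of $\mu_t$ with the uniform measure on $[0,\delta]e$ is absolutely continuous. So $F_t^\delta$ is the convolution of a bounded function with an $L^1$ function, and is continuous.

Let $R$ be large enough that $\mu_t$ is supported in the ball of radius $R$. Put
$$\omega_\delta(x')=\sup_{|s|\le2R}|f^\delta(x',s)-f(x',s)|\quad\text{for }|x'|\le2R,$$
and $\omega_\delta=0$ elsewhere. By continuity in the direction $e$, the functions $\omega_\delta$ are Borel and tend to $0$ pointwise as $\delta\to0$. They are bounded by 1, so $\|\omega_\delta\|_1\to0$. For $|x|\le R$ and any $L>0$,
$$|F_t^\delta(x)-F_t(x)|\le\int\omega_\delta(\pi x+y')\rho(y')\,dy'\le L\|\omega_\delta\|_1+\int_{\rho>L}\rho .$$
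Thus $F_t^\delta\to F_t$ locally uniformly, which proves the claim.

Now let $t_\kappa,\dots,t_1$ tend to zero one after another, each along the sequence $1/n$. By $C$-continuity and bounded convergence,
$$f=\lim_{t_1\to0}\cdots\lim_{t_\kappa\to0}F_t$$
pointwise. So $f$ is of class $\kappa$.

### The extension theorem

Put $r=\kappa-1$, so that $\dim C_j\le m-2$ for $0\le j\le r$. The curve $\gamma$ has the following property.

**(F)** *If $S\subset C_r$ is semialgebraic and $L$ is a line, then $L$ meets $\gamma(s)+S$ for only finitely many $s\in I$.*

Indeed, $L-S$ is semialgebraic of dimension at most $m-1$, so some nonzero polynomial $Q$ vanishes on it. The function $Q\circ\gamma$ is a nontrivial linear combination of distinct exponentials, so it has finitely many zeros in $I$.

Below, *definable* means globally subanalytic. We use the following facts [DM].

- Semialgebraic sets and the graph of $\gamma$ are definable. Definable sets are closed under finite Boolean operations, products and projections.
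- Every definable set is a countable union of compact definable sets. This follows from cell decomposition.
- A definable function $h:(0,1)\to[0,\infty)$ either vanishes for all small $t$, or satisfies $h(t)\ge t^N$ for some $N$ and all small $t$.

Let $D=-D$ be the set of unit vectors in $C$. Write $D=\bigcup D_i$ as an increasing union of nonempty semialgebraic sets.

Say that $(Z,p)$ has *level $j$* if $Z\subset\mathbb R^m$ is nonempty, compact and definable, $p:Z\to I$ is continuous and definable, and there is a semialgebraic $S\subset C_j$ with
$$z\in\gamma(p(z))+S\qquad\text{for all }z\in Z.$$

**Lemma 3.1.** *Let $(Z,p)$ have level $j\le r$, and let $g:I\to\mathbb R$. Suppose there are $C$-continuous functions $f_n$ on $\mathbb R^m$ and numbers $\delta_n>0$ such that*
$$\sup_{0\le t\le\delta_n}|f_n(z+tv)-g(p(z))|\longrightarrow0\quad\text{for each }(z,v)\in Z\times D.\tag{1}$$
*Then $g\circ p$ has a $C$-continuous extension to $\mathbb R^m$.*

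*Proof.* We may assume that $\delta_n$ decreases strictly to $0$. Put $a_n=\exp(-1/\delta_n)$. Take a partition of unity $(\chi_n)$ on $(0,\infty)$ with $\chi_1$ supported in $(a_3,\infty)$ and $\chi_n$ supported in $(a_{n+2},a_n)$ for $n\ge2$. Let $d(y)=\operatorname{dist}(y,Z)$. Define $f=g\circ p$ on $Z$, and
$$f(y)=\sum_n\chi_n(d(y))f_n(y)\quad\text{for }y\notin Z.$$
The sum is locally finite off $Z$. So it suffices to show that $f(z+tv)\to f(z)$ as $t\downarrow0$, for $z\in Z$ and $v\in D$.

If $z+tv\in Z$ for all small $t$, then $p(z+tv)$ is continuous and takes finitely many values by (F). It is therefore constant near $t=0$, and we are done.

Otherwise, $\exp(-1/t)<d(z+tv)\le t$ for all small $t>0$. The indices $n$ with $\chi_n(d(z+tv))>0$ tend to infinity as $t\downarrow0$. They satisfy $\exp(-1/t)<a_n$, that is, $t<\delta_n$. Now (1) gives the conclusion. ∎

**Proposition 3.2.** *If $(Z,p)$ has level $j\le r$ and $g:I\to\mathbb R$ is of class $r+1-j$, then $g\circ p$ has a $C$-continuous extension to $\mathbb R^m$.*

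*Proof.* We use downward induction on $j$. Write $g=\lim g_n$ with $g_n$ of class $r-j$.

If $j=r$, extend the continuous function $g_n\circ p$ to a compactly supported continuous function $f_n$. By uniform continuity, (1) holds for sufficiently small $\delta_n$.

Let $j<r$, and let $S$ witness the level of $(Z,p)$. Define $A(i,\varepsilon)$ to be the set of $(z,v)\in Z\times D_i$ such that
$$z+tv=z'+t'v',\quad (z',v')\in Z\times D_i,\quad t,t'\in[0,\varepsilon]\qquad\Longrightarrow\qquad p(z')=p(z).\tag{2}$$
This set is definable.

Every $(z,v)\in Z\times D_i$ belongs to $A(i,\varepsilon)$ for all small $\varepsilon$. To see this, note that the equation in (2) makes the line $z+\mathbb Rv$ meet $\gamma(p(z'))+S+\mathbb RD_i$. Since $S+\mathbb RD_i\subset C_r$, property (F) confines $p(z')$ to a finite set independent of $\varepsilon$. Also $|z-z'|\le2\varepsilon$, so continuity of $p$ forces $p(z')=p(z)$ when $\varepsilon$ is small.

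Consequently $Z\times D=\bigcup_{l\in\mathbb N}K_l$ for some nonempty compact definable sets $K_l\subset A(i_l,\varepsilon_l)$. Put $\delta_n=\min_{l\le n}\varepsilon_l$, and define
$$Z_n=\{z+tv:(z,v)\in K_1\cup\dots\cup K_n,\ 0\le t\le\delta_n\},\qquad p_n(z+tv)=p(z).$$
The map $p_n$ is well defined: given two representations of a point, apply (2) to the one with the larger index $i_l$. It is definable. It is continuous because $(z,v,t)\mapsto z+tv$ is a quotient map from a compact set onto $Z_n$.

The pair $(Z_n,p_n)$ has level $j+1$, witnessed by $S+\mathbb RD_i$ with $i=\max_{l\le n}i_l$. By induction, $g_n\circ p_n$ has a $C$-continuous extension $f_n$. If $(z,v)\in K_l$ and $n\ge l$, then $f_n(z+tv)=g_n(p(z))$ for $0\le t\le\delta_n$. So (1) holds, and Lemma 3.1 applies. ∎

The pair $(\gamma(I),\gamma^{-1})$ has level $0$. Proposition 3.2 therefore gives part (2) of Theorem B. ∎

## 4. Proof of Theorem C

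The use of spaces of increasing sequences of ordinals for nonseparable counterexamples goes back to A. H. Stone and R. Pol. We need two ZFC theorems. As usual, "club" means closed and unbounded.

- **Club guessing** (Shelah [S, Chapter III, §2]). Let $S\subset\omega_2$ be a stationary set of ordinals of cofinality $\omega$. There are strictly increasing cofinal sequences $c_\alpha:\mathbb N\to\alpha$, for $\alpha\in S$, such that every club in $\omega_2$ contains the range of some $c_\alpha$.
- **Borel determinacy** (Martin; see [K, 20.5]). A game of length $\omega$, with moves in an arbitrary set and with Borel payoff, is determined. We use only $F_\sigma$ payoffs.

### 4.1. A colouring that is of class 1 only on initial segments

Take disjoint stationary sets $S^0,S^1\subset\omega_2$ of ordinals of cofinality $\omega$, and club guessing sequences $c_\alpha$ on each of them. Let $\Lambda$ be the space of strictly increasing maps $\mathbb N\to\omega_2$, with the product of the discrete topologies. For $\alpha\in S^0\cup S^1$ put
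$$M_\alpha=\{x\in\Lambda:\ c_\alpha(k)\le x(k)<c_\alpha(k+1)\text{ for all large }k\}.$$
This is an $F_\sigma$ set whose members have supremum $\alpha$. For $A\subset\omega_2$, let $M(A)$ be the union of the $M_\alpha$ with $\alpha\in A\cap(S^0\cup S^1)$. Define $g=i$ on $M(S^i)$, for $i=0,1$.

Call $A$ *good* if there is a $\{0,1\}$-valued function $G$ on finite sequences such that $G(x|n)\to g(x)$ for all $x\in M(A)$.

Equivalently, $M(A)$ is a countable union of relatively closed sets $F_j$ on each of which $g$ is constant. Given $G$, use the sets $\{x:G(x|n)=i\text{ for all }n\ge N\}$. Conversely, let $G(s)$ be the value of $g$ on the first $F_j$ containing an extension of $s$, and $0$ if there is none.

**Lemma 4.1.** *There are an ordinal $\theta\le\omega_2$ of uncountable cofinality and a stationary set $T\subset\theta$ of ordinals of cofinality $\omega$ such that every ordinal $\beta<\theta$ is good, but $\theta\setminus T$ is not.*

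*Proof.* Suppose $G$ witnesses that $\omega_2$ is good. Consider the game in which, at move $k$, player I chooses $\beta_k<\omega_2$ and II chooses $x(k)\in[\beta_k,\omega_2)$, keeping $x$ strictly increasing. Player II wins if $G(x|n)\to1$. One player has a winning strategy, and the limit ordinals closed under that strategy form a club.

If II has the strategy, take $\alpha\in S^0$ with $c_\alpha$ in the club, and let I play $c_\alpha$. The answer $x$ lies in $M_\alpha$, so $G(x|n)\to0$, a contradiction. If I has the strategy, take such an $\alpha\in S^1$. Then II can legally play $x=c_\alpha$ and win, again a contradiction.

Let $\theta\le\omega_2$ be the least ordinal that is not good. For $\beta+1<\theta$, the set $M(\beta+1)$ is closed in $M(\theta)$. If $\theta$ were a limit of countable cofinality, countably many such sets would cover $M(\theta)$, and $\theta$ would be good. If $\theta=\alpha+1$, minimality gives $\alpha\in S^0\cup S^1$. Then $M(\theta)=M_\alpha\cup\bigcup_kM(c_\alpha(k)+1)$, and again $\theta$ would be good. So $\theta$ has uncountable cofinality.

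Choose three disjoint stationary sets $T_1,T_2,T_3\subset\theta$ of ordinals of cofinality $\omega$. If every $\theta\setminus T_j$ were good, the majority vote of three witnesses would show that $\theta$ is good. So one of the $T_j$ works. ∎

Fix such $\theta$ and $T$, and put $S=(S^0\cup S^1)\cap(\theta\setminus T)$. Then $S$ is not good. For each $\beta<\theta$, fix a function $G_\beta$ witnessing that $\beta+1$ is good.

### 4.2. The space

Let $E=\ell_1(\mathbb N\times\theta)$, with unit vectors $e_{k,\xi}$. Let $c_{00}$ be the subspace of finitely supported vectors. We call $z(k,\cdot)$ the $k$-th *row* of $z$ and write $\|z\|_k$ for its norm. Put
$$p_\xi(z)=\sum_k\sum_{\beta\ge\xi}|z(k,\beta)|,\qquad E_{<\alpha}=\{z:p_\xi(z)=0\text{ for some }\xi<\alpha\}.$$
For a limit ordinal $\alpha$, say that $z$ has *height $\alpha$* if $p_\alpha(z)=0$ and $z\notin E_{<\alpha}$. For $A\subset\theta$, write $E_A=\ell_1(\mathbb N\times A)$.

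Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$, and consider the linear subspace
$$H=\{z\in E:\ \lim_{k\to\mathcal U}10^k\|z\|_k=0\}.$$

**Lemma 4.2.** *For each $\alpha\in T$ there is a linear subspace $Y_\alpha\subset H$ whose nonzero elements have height $\alpha$, and which meets every dense $G_\delta$ subset $W$ of $E_A$ for every countable cofinal $A\subset\alpha$.*

*Proof.* We first show that $H\cap W\ne\emptyset$, by the familiar argument that ultrafilters are nonmeager. Write $W=\bigcap O_n$ with $O_n$ decreasing, open and dense in $E_A$. Recursively choose finitely supported $z_n\in O_n$, integers $k_1<k_2<\cdots$, and closed balls $B_n\subset O_n$ of $E_A$ about $z_n$, such that:

- $z_n$ vanishes in the rows beyond $k_n$;
- $B_n$ has positive radius at most $100^{-k_{n+1}}$;
- $B_{n+2}\subset B_n$.

Here $z_{n+1}$ and $k_{n+1}$ are chosen before $B_n$, with $z_{n+1}$ interior to $B_{n-1}$ when $n\ge2$.

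The odd and the even subsequences of $(z_n)$ converge to points of $W$. The limit with the parity of $n$ satisfies $\|z\|_k\le100^{-k}$ for $k_n<k\le k_{n+1}$. The union of these intervals over one of the two parities belongs to $\mathcal U$. So one of the limits lies in $H$.

Applying this to $W\cap(W-z)$ for $z\in H\cap E_A$ shows that $H\cap W$ spans $H\cap E_A$. The latter space has dimension $\mathfrak c$ modulo $E_{<\alpha}$. Indeed, if $a_k\in A$ increases strictly to $\alpha$, then the vectors $\sum_kr^ke_{k,a_k}$, for $0<r<1/10$, lie in it and are independent modulo $E_{<\alpha}$.

Since $|\alpha|\le\aleph_1$, there are at most $\mathfrak c$ pairs $(A,W)$. By a recursion of length at most $\mathfrak c$, choose a vector in $H\cap W$ for each pair, keeping the chosen vectors independent modulo $E_{<\alpha}$. Let $Y_\alpha$ be their span. ∎

For $\alpha\in S$, let $Y_\alpha$ be the space of all $z$ with $\|z\|_k=O(10^{-k})$ whose $k$-th row has finite support contained in $[c_\alpha(k),c_\alpha(k+1))$ for every $k$. Define the normed space
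$$X=\operatorname{span}\Big(c_{00}\cup\bigcup_{\alpha\in S\cup T}Y_\alpha\Big)\subset E.$$

**The space $X$ is Baire.** Let $O_n$ be dense open subsets of $E$. For each $q\in c_{00}$ with rational coordinates and all $n,j\in\mathbb N$, choose a vector in $c_{00}\cap O_n$ within $1/j$ of $q$. Call $A\subset\theta$ *stable* if these vectors lie in $E_A$ whenever $q$ does. For stable $A$, each $O_n\cap E_A$ is dense in $E_A$. Every infinite set generates a stable set of the same cardinality.

Build a continuous increasing chain of length $\operatorname{cf}\theta$ of stable sets, each of size less than $\operatorname{cf}\theta$, whose suprema increase strictly to $\theta$. The suprema at limit stages form a club, so one of them is some $\alpha\in T$. The set at that stage contains a countable stable set $A\subset\alpha$ cofinal in $\alpha$. By Lemma 4.2, $Y_\alpha$ meets $\bigcap O_n$. So $X$ is a dense nonmeager linear subspace of $E$, and hence is Baire.

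**The structure of $X$.** Each element of $Y_\alpha$ is either finitely supported or of height $\alpha$. Thus every $z\in X\setminus c_{00}$ can be written, for some $\alpha\in S\cup T$, as
$$z=y+u+u_0,\qquad y\in Y_\alpha\text{ of height }\alpha,\quad u\in E_{<\alpha},\quad u_0\in c_{00}.\tag{3}$$
In this situation $p_\xi(z)>0$ for all $\xi<\alpha$. It follows that, for $\alpha\in S$ and $v\in X$,
$$p_\alpha(v)=0\quad\Longrightarrow\quad v\in Y_\alpha+E_{<\alpha}\quad\Longrightarrow\quad p_{c_\alpha(k)}(v)=O(10^{-k}).\tag{4}$$

### 4.3. The function

For $z\in X$ put
$$\psi_{k,\xi}(z)=\max\{0,\,1-4p_\xi(10^kz-e_{k,\xi})\},\qquad \psi_k=\sup_\xi\psi_{k,\xi},$$
$$w_n=\min_{k\le n}\psi_k,\qquad w_\infty=\inf_nw_n .$$
Each $w_n$ is Lipschitz with constant $4\cdot10^n$. If $\psi_{k,\xi}(z)>0$, then
$$10^kz(k,\xi)>\tfrac34,\qquad 10^k|z(k,\zeta)|<\tfrac14\ \text{ for }\zeta>\xi,\qquad 10^kp_\xi(z)<\tfrac54.\tag{5}$$
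So when $\psi_k(z)>0$ there is exactly one such $\xi$. Denote it by $\xi_k(z)$. It is locally constant on $\{\psi_k>0\}$. By (5), $\xi_k(z)<\xi_{k+1}(z)$ whenever both are defined.

**Lemma 4.3.** *If $w_\infty(z)>0$, there is $\alpha\in S$ such that $\xi(z):=(\xi_k(z))_k\in M_\alpha$ and $p_\alpha(z)=0$.*

*Proof.* By (5), $z\notin c_{00}$, so write $z$ as in (3). Abbreviate $\xi_k=\xi_k(z)$. Since $p_{\xi_k}(z)\to0$, the sequence $\xi_k$ eventually exceeds any given ordinal below $\alpha$. Hence, for large $k$,
$$y(k,\xi_k)=z(k,\xi_k)>\tfrac34\,10^{-k}.$$
So $y\notin H$, which forces $\alpha\in S$. The definition of $Y_\alpha$ now gives $\xi(z)\in M_\alpha$. Finally, $p_\alpha(z)\le p_{\xi_k}(z)\to0$. ∎

When $w_n(z)>0$, let $R_n(z)=\{(k,\beta):k<n,\ \beta>\xi_n(z)\}$ and
$$h_n(z)=\frac{\sum_{(k,\beta)\in R_n(z)}|z(k,\beta)|\,G_\beta(\xi_1(z),\dots,\xi_n(z))}{100^{-n}+\sum_{(k,\beta)\in R_n(z)}|z(k,\beta)|}.$$
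Put $h_n=0$ elsewhere. Then $0\le h_n\le1$, and $h_n$ is continuous on $\{w_n>0\}$. Hence the functions
$$s_N=\sum_{n<N}(w_n-w_{n+1})h_n$$
are continuous on $X$. Define
$$f(z)=\lim_{N\to\infty}s_N(z)+w_\infty(z)\,g(\xi(z)),$$
where the last term is $0$ if $w_\infty(z)=0$. Then $0\le f\le1$, and for every $L$,
$$0\le f(z)-s_L(z)-w_\infty(z)g(\xi(z))\le w_L(z)-w_\infty(z).\tag{6}$$

**The function $f$ is BP-measurable.** By (6), $0\le f-s_L\le w_L$. So $f$ is continuous at every point of $\{w_\infty=0\}$. This is a $G_\delta$ set containing $c_{00}$, so it is comeager in $X$.

**The function $f$ is not $F_\sigma$-measurable.** The map $x\mapsto\hat x=\sum_k10^{-k}e_{k,x(k)}$ sends $M(S)$ continuously into $X$. We have $\xi(\hat x)=x$, and $\psi_k(\hat x)=1-\frac49$ for every $k$. Hence $f(\hat x)=\frac59g(x)$. If $f$ were $F_\sigma$-measurable, then $S$ would be good.

**The function $f$ is linearly continuous.** Fix $z,v\in X$ and put $z_t=z+tv$. We show that $f(z_t)\to f(z)$ as $t\to0$. We may assume $w:=w_\infty(z)>0$. Take $\alpha$ from Lemma 4.3, and write $\xi_k=\xi_k(z)$ and $i=g(\xi(z))$.

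*Case 1: $p_\alpha(v)=0$.* Since $\xi_k\ge c_\alpha(k)$ eventually, (4) shows that $10^kp_{\xi_k}(v)$ is bounded. So $\psi_{k,\xi_k}(z_t)\to\psi_k(z)$ uniformly in $k$. As $\psi_k(z)\ge w$, we get $\xi(z_t)=\xi(z)$ for small $t$, and $w_\infty(z_t)\to w$. By (6),
$$\limsup_{t\to0}|f(z_t)-f(z)|\le w_L(z)-w$$
for every $L$. The right side tends to $0$ as $L\to\infty$.

*Case 2: $a:=p_\alpha(v)>0$.* We first prove that, for all sufficiently small $t$ and all $n$,
$$w_n(z_t)>0\quad\Longrightarrow\quad\xi_n(z_t)=\xi_n\ \text{ and }\ 10^n|t|a<\tfrac12.\tag{7}$$

Suppose $\psi_n(z_t)>0$ and $10^n|t|\,\|v\|_n<\frac12$. If $\xi_n(z_t)\ne\xi_n$, apply (5) to $z$ and $z_t$ at the larger of these two ordinals. The corresponding coordinates of $10^nz$ and $10^nz_t$ in row $n$ differ by more than $\frac12$, which is impossible. So $\xi_n(z_t)=\xi_n$. The triangle inequality then gives
$$10^n|t|a\le p_{\xi_n}(10^ntv)<\tfrac14+\tfrac14.$$

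Choose $K\ge1$ with $10\|v\|_n\le a$ for $n>K$, and let $10^K|t|\,\|v\|<\frac12$. The preceding paragraph proves (7) for $n\le K$. For $n>K$ it proves (7) by induction, because $w_n(z_t)>0$ implies $w_{n-1}(z_t)>0$, and then $10^n|t|\,\|v\|_n\le10^{n-1}|t|a<\frac12$. In particular, $w_\infty(z_t)=0$ for small $t\ne0$.

For such $t$, let $N=N(t)$ be the least positive integer with $10^N\ge|t|^{-3/4}$. As $t\to0$,
$$N\to\infty,\qquad10^N|t|\to0,\qquad100^{-N}/|t|\to0.$$
The Lipschitz bound on $w_N$ gives $w_N(z_t)\to w$.

By (4), $z\in Y_\alpha+E_{<\alpha}$, so $z$ vanishes on $R_n(z)$ for all large $n$. Thus, if $t\neq0$ is small, $n\ge N$ and $w_n(z_t)>0$, then (7) gives
$$h_n(z_t)=\frac{b_n}{100^{-n}/|t|+a_n},$$
where
$$a_n=\sum_{R_n(z)}|v(k,\beta)|,\qquad b_n=\sum_{R_n(z)}|v(k,\beta)|\,G_\beta(\xi_1,\dots,\xi_n).$$
A pair $(k,\beta)$ with $\beta<\alpha$ eventually lies outside $R_n(z)$. A pair with $\beta\ge\alpha$ eventually lies inside it, and for such $\beta$ we have $G_\beta(\xi_1,\dots,\xi_n)\to i$. By dominated convergence, $a_n\to a$ and $b_n\to ia$.

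So, as $t\to0$, we have $h_n(z_t)\to i$ uniformly over those $n\ge N(t)$ with $w_n(z_t)>0$. Since the weights $(w_n-w_{n+1})(z_t)$, $n\ge N$, add up to $w_N(z_t)$,
$$f(z_t)-s_N(z_t)=\sum_{n\ge N}(w_n-w_{n+1})(z_t)\,h_n(z_t)\longrightarrow wi.$$

For fixed $L$ and small $t$, we also have $0\le s_N(z_t)-s_L(z_t)\le w_L(z_t)-w_N(z_t)$. Hence every limit point of $f(z_t)$ as $t\to0$ lies in the interval
$$[\,s_L(z)+wi,\ \ s_L(z)+wi+w_L(z)-w\,].$$
By (6), this interval contains $f(z)$. Its length tends to $0$ as $L\to\infty$. So $f(z_t)\to f(z)$, and Theorem C is proved. ∎
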